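\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathbb I}
\newcommand{\ii}{\mathrm i}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\numberwithin{equation}{section}

\begin{document}
\title[The three-wave equation on the half-line]{The three-wave equation on the half-line: global solvability and the limits of linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-wave equation and its $N\times N$ version,
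\[
(\pa_t+c_{ij}\pa_x)p_{ij}=\sum_{k\ne i,j}(c_{kj}-c_{ik})p_{ik}p_{kj},\qquad c_{ij}=-\frac{b_i-b_j}{a_i-a_j},
\]
on the half-line. When all waves enter the domain, we attach a Riemann-Hilbert problem without poles to arbitrary locally integrable data. It is solvable exactly when the solution exists, and it is always solvable under the non-explosive Hermitian reductions. When waves travel in both directions, we prove that the solution is not a meromorphic function of the data, so that no formula of this kind exists.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $a_1>\dots>a_N$, where $N\ge3$, and let $b_1,\dots,b_N$ be distinct real numbers. Write $a_{ij}=a_i-a_j$, $b_{ij}=b_i-b_j$ and $c_{ij}=-b_{ij}/a_{ij}$. The system
\begin{equation}\label{eq}
(\pa_t+c_{ij}\pa_x)p_{ij}=\sum_{k\ne i,j}(c_{kj}-c_{ik})p_{ik}p_{kj},\qquad i\ne j,
\end{equation}
governs resonantly coupled wave packets with velocities $c_{ij}$. For $N=3$ it is the three-wave equation of nonlinear optics and plasma physics \cite{ZM,KRB}. On the half-line $x>0$ one prescribes
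\begin{equation}\label{data}
p_{ij}(x,0)=p_{ij,0}(x)\quad\text{for all } i\neq j,\qquad p_{ij}(0,t)=q_{ij,0}(t)\quad\text{if } c_{ij}>0.
\end{equation}
We call a wave \emph{incoming} if $c_{ij}>0$ and \emph{outgoing} if $c_{ij}<0$.

On the whole line, \eqref{eq} is solved by inverse scattering, for generic decaying data in \cite{BC,BJM,YF} and in the presence of spectral singularities by the method of \cite{Z}. Global solutions are known for Sobolev data in the non-explosive cases \cite[Chapter 9]{R}. In the scale-invariant space $L^1$ they are known for small data, by a theorem of Tartar; see \cite{BS}.

The unified method of Fokas \cite{F}, carried over to $3\times3$ Lax pairs by Lenells \cite{L}, represents solutions on the half-line through a Riemann-Hilbert (RH) problem. That problem generally involves boundary values which cannot be prescribed. A boundary condition is called linearizable if they can be eliminated algebraically. In the other cases they are described by nonlinear equations \cite{FL}, which does not show that elimination is impossible. There is numerical evidence that a boundary can destroy integrability \cite{ADP}, and an obstruction coming from the long-time behavior of the boundary values is discussed in \cite{ACK}. Antonopoulou and Kamvissis \cite{AK} ask for comprehensive sets of integrable and non-integrable boundary conditions.

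Pelloni and Pinotsis \cite{PP} applied the unified method to \eqref{eq}. Sakhnovich \cite{S1,S2} treated the Hermitian case by Weyl functions, whose evolution he expressed through the full set of boundary values for bounded $C^1$ solutions. Our starting point is the theorem of Xu and Fan \cite{XF}. For $N=3$ and all waves incoming, they recover a smooth decaying solution, assumed to exist, from an RH problem. They also assume that four spectral functions have only finitely many zeros, all simple, distinct and non-real.

We go beyond these works in two respects. First, when all waves are incoming, we remove every other hypothesis of \cite{XF}. For any $N$ and any $L^1$ data, a solution exists in a rectangle if and only if an RH problem without poles is solvable there (Theorem \ref{main}). This gives global well-posedness for large $L^1_{\rm loc}$ data under the non-explosive reductions (Theorem \ref{global}). Second, we show that a hypothesis on the velocities is indispensable. Our representation makes the solution meromorphic in the data, and this property holds if and only if all velocities have the same sign. We also classify the problems with zero boundary data (Theorem \ref{dich}). We know of no earlier proof of such an obstruction for a half-line problem with a Lax pair.

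Several of our tools are borrowed. The eigenfunction \eqref{bc} is that of Beals and Coifman \cite{BC}, and its boundary value is a Weyl function as in \cite{S1}. Scattering along a broken line appears in \cite{Sab}. The use of a truncated Fourier kernel as spectral datum goes back to Krein's accelerants; see \cite{D,MP}. We use Tartar's bilinear estimate \cite{BS}, the dressing argument of \cite{ZS}, and a classical B\"acklund transformation, cf.\ \cite{K}. Meromorphy in the data is an analogue of the Painlev\'e property in the space variable, for which see \cite{Dom}.

Section 2 constructs the jump matrix, Section 3 solves the problem with incoming waves, and Section 4 deals with outgoing waves.

\section{\bf Spectral Analysis}

In Sections 2 and 3 all waves are incoming, that is, $b_1<\dots<b_N$. We fix $\Om=[0,X]\times[0,T]$ and complex data $p_{ij,0}\in L^1(0,X)$, $q_{ij,0}\in L^1(0,T)$. No compatibility at the corner is required.

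\subsection{Lax pair}
Put $A=\diag(a_i)$ and $B=\diag(b_i)$, and let $P=(p_{ij})$ and $Q=(-c_{ij}p_{ij})$ have zero diagonals. Then \eqref{eq} is the compatibility condition $P_t-Q_x+[P,Q]=0$ of
\begin{equation}\label{lax}
\mu_x-\ii\lam[A,\mu]=P\mu,\qquad \mu_t-\ii\lam[B,\mu]=Q\mu .
\end{equation}
Let $\Theta=Ax+B(t-T)=\diag(\theta_i)$ and $\theta_{ij}=\theta_i-\theta_j$. On $\Om$ we have
\begin{equation}\label{ell}
|\theta_{ij}|\le \ell:=a_{1N}X+b_{N1}T .
\end{equation}
The data are given on the broken line $\Gamma$ from $(0,T)$ through $(0,0)$ to $(X,0)$. We parametrize it by $(0,-\sigma)$ for $-T\le\sigma\le0$ and by $(\sigma,0)$ for $0\le\sigma\le X$. Along $\Gamma$, \eqref{lax} becomes
\begin{equation}\label{ode}
\mu_\sigma-\ii\lam[\Theta_\sigma,\mu]=U\mu ,
\end{equation}
where $U=-Q(0,-\sigma)$ for $\sigma<0$ and $U=P(\sigma,0)$ for $\sigma>0$. We identify the data with $U\in L^1(-T,X)$. On both legs the diagonal entries of $\Theta_\sigma$ are in strictly decreasing order.

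\subsection{The class of solutions}
For a closed rectangle $D$, let $\cX(D)$ be the completion of the continuous off-diagonal matrix functions in the norm
\[
\|p\|_{\cX(D)}=\sum_{i\ne j}\int\sup\{|p_{ij}(x,t)|:(x,t)\in D,\ x-c_{ij}t=y\}\,dy .
\]
Each entry of $p\in\cX(D)$ is continuous on almost every one of its characteristics. Restriction to any horizontal or vertical segment is a bounded map into $L^1$.

Suppose that $|u|\le m_1(x-c_{ik}t)$ and $|v|\le m_2(x-c_{kj}t)$, and that $D$ has height $\delta$. Passing to characteristic coordinates gives
\begin{equation}\label{bil}
|c_{kj}-c_{ik}|\iint_D|uv|\,dx\,dt\le\|m_1\|_{L^1}\sup_{I}\int_I m_2 ,
\end{equation}
where $I$ runs over the intervals of length $|c_{kj}-c_{ik}|\delta$. So the right side of \eqref{eq} is a continuous map $\cX(D)\to L^1(D)$. A \emph{solution} in $D$ is an element of $\cX(D)$ that satisfies \eqref{eq} in the sense of distributions. Classical solutions are included.

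\begin{proposition}\label{uniq}
The problem \eqref{eq}, \eqref{data} has at most one solution in $\Om$.
\end{proposition}

\begin{proof}
Let $p,\tilde p$ be two solutions whose traces agree at $t=t_1$, and let $D=\Om\cap\{t_1\le t\le t_1+\delta\}$. Every backward characteristic leaves $D$ through its bottom or left side, where $p=\tilde p$. Integration along characteristics and \eqref{bil} give $\|p-\tilde p\|_{\cX(D)}\le o(1)\|p-\tilde p\|_{\cX(D)}$ as $\delta\to0$. The factor $o(1)$ involves only the integrable majorants of $p$ and $\tilde p$ on $\Om$, so it is uniform in $t_1$. Finitely many such strips cover $\Om$.
\end{proof}

\subsection{Eigenfunctions in the Wiener algebra}
For a matrix function $k$ on $\R$ put $\hat k(\lam)=\int k(y)e^{\ii\lam y}dy$ and $\|k\|=\sum_{i,j}\|k_{ij}\|_{L^1}$. Let $\cW$ consist of the functions $\id+\hat k$ with $\|k\|<\infty$, with the metric given by this norm. We call $k$ the \emph{kernel}. Let $\cW_\pm$ be the closed subsets in which the kernel is supported in $\pm y\ge0$.

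For a real diagonal matrix $\Delta=\diag(d_i)$ write $e^{\ii\lam\hat\Delta}Y=e^{\ii\lam\Delta}Ye^{-\ii\lam\Delta}$. This operation translates $k_{ij}$ by $d_i-d_j$. Suppose that $Y,Y^{-1},\tilde Y\in\cW_\pm$ and that the kernels of $Y$ and $\tilde Y$ agree for $|y|\le\delta$. Then the kernel of $Y^{-1}\tilde Y=\id+Y^{-1}(\tilde Y-Y)$ is supported in $\pm y\ge\delta$. Hence
\begin{equation}\label{shift}
e^{\ii\lam\hat\Delta}(Y^{-1}\tilde Y)\in\cW_\pm\qquad\text{whenever }\max_{i,j}|d_i-d_j|\le\delta .
\end{equation}
The same holds for kernels that are integrable with an exponential weight.

\begin{proposition}\label{transport}
Consider \eqref{ode} along $\Gamma$, or along any horizontal or vertical segment, with $U$ integrable and off-diagonal. If a solution belongs to $\cW$ at one point $\sigma_0$, then it is a continuous $\cW$-valued function of $\sigma$. If its kernel has compact support at $\sigma_0$, then it has compact support for every $\sigma$.
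\end{proposition}

\begin{proof}
The equation is equivalent to
\[
\mu(\sigma)=e^{\ii\lam(\hat\Theta(\sigma)-\hat\Theta(\sigma_0))}\mu(\sigma_0)+\int_{\sigma_0}^\sigma e^{\ii\lam(\hat\Theta(\sigma)-\hat\Theta(\sigma'))}(U\mu)(\sigma')\,d\sigma' .
\]
Insert $\mu=\id+\hat k$. Since $U$ is off-diagonal, the substitution $y=\theta_{ij}(\sigma)-\theta_{ij}(\sigma')$ shows that $\id$ contributes to the integral a term with an $L^1$ kernel, continuous in $\sigma$. Translations are isometries of $L^1$, so the $n$th iterate of the resulting Volterra equation for $k$ is $O(\|U\|_{L^1}^n/n!)$. In each iterate the translations add up to at most $C|\sigma-\sigma_0|$, which gives the last assertion.
\end{proof}

\subsection{The spectral function}
Let $\sigma_{ij}=-T$ for $i\le j$ and $\sigma_{ij}=X$ for $i>j$. We single out a solution of \eqref{ode} by
\begin{equation}\label{bc}
\mu_{ij}(\sigma,\lam)=\delta_{ij}+\int_{\sigma_{ij}}^\sigma e^{\ii\lam(\theta_{ij}(\sigma)-\theta_{ij}(\sigma'))}(U\mu)_{ij}(\sigma',\lam)\,d\sigma' .
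\end{equation}
For $r=1$ or $2$, let $\mathcal E_\kappa$ be the space of kernels $k$ supported in $y\ge0$ with $e^{-\kappa y}k\in L^r$.

\begin{proposition}\label{direct}
Let $U\in L^r$. For large $\kappa$, \eqref{bc} has a unique solution of the form $\mu=\id+\hat k$, $\im\lam>\kappa$, with $k\in C([-T,X];\mathcal E_\kappa)$. The map $U\mapsto k(-T,\cdot)|_{[0,\ell]}$ is entire from $L^r$ to $L^r(0,\ell)$.
\end{proposition}

\begin{proof}
The equation reads $k=k^0+\mathcal Kk$. As above, $k^0\in C([-T,X];\mathcal E_\kappa)$ is a bounded linear function of $U$. The operator $\mathcal K$ integrates the translates of $(Uk)_{ij}(\sigma')$ by $\theta_{ij}(\sigma)-\theta_{ij}(\sigma')$. For $i\ne j$ this amount is at least $\nu|\sigma-\sigma'|$ on the range of integration, where $\nu=\min_{i\neq j}\{|a_{ij}|,|b_{ij}|\}$. So the off-diagonal part of $\mathcal Kk$ has norm at most $C\varepsilon_\kappa$ times that of $k$, where
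\[
\varepsilon_\kappa=\sup_\sigma\int_{-T}^X e^{-\nu\kappa|\sigma-\sigma'|}|U(\sigma')|\,d\sigma'\longrightarrow0\qquad(\kappa\to\infty).
\]
The diagonal part of $\mathcal Kk$ involves only the off-diagonal part of $k$, and $\|\mathcal K\|\le C\|U\|_{L^1}$. Therefore $\|\mathcal K^2\|\le C\varepsilon_\kappa\|U\|_{L^1}<1/2$ for large $\kappa$. This bound persists in a neighborhood of $U$, where the Neumann series converges uniformly and is holomorphic. Its sum does not depend on $\kappa$.
\end{proof}

By \eqref{bc}, $\mu(-T)$ is lower triangular with unit diagonal, and $\mu(X)$ is upper triangular. Our spectral function is the truncation
\begin{equation}\label{W}
W[U](\lam)=\id+\int_0^\ell k(-T,y)e^{\ii\lam y}\,dy .
\end{equation}
It is entire in $\lam$ and lower triangular with unit diagonal. The truncation discards the poles that $\mu(-T)$ may have for smaller $\im\lam$.

\subsection{The jump matrix}
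With ${}^*$ denoting the conjugate transpose, define
\begin{equation}\label{J}
J(x,t,\lam)=e^{\ii\lam\hat\Theta(x,t)}\Big(W[-U^*](\bar\lam)^*\;W[U](\lam)\Big).
\end{equation}
Then $J\in\cW$ and $\det J=1$. The two conjugations cancel, so the kernel of $J$ is an entire function of $U\in L^r$ with values in $L^1\cap L^r$.

\begin{proposition}\label{onGamma}
Equation \eqref{ode} has solutions $M_\pm(\sigma)\in\cW_\pm$ with $M_+=M_-J$ at every point of $\Gamma$.
\end{proposition}

\begin{proof}
Let $M_+[U]$ solve \eqref{ode} with $M_+(-T)=W[U]$. By Proposition \ref{transport} it belongs to $\cW$ and its kernel has compact support. For large $\im\lam$, uniqueness for \eqref{ode} gives
\[
M_+(\sigma)=\mu(\sigma)\,e^{\ii\lam\hat\Theta(\sigma)}\big(\mu(-T)^{-1}W[U]\big).
\]
The entries of $\mu(-T)^{-1}$ are polynomials in those of $\mu(-T)$. By \eqref{ell} and the weighted form of \eqref{shift}, the kernel of the right side vanishes for $y<0$. Thus $M_+\in\cW_+$. Also $\det M_+=1$, because $U$ is trace-free.

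It follows that $M_-(\sigma,\lam)=\big(M_+[-U^*](\sigma,\bar\lam)^*\big)^{-1}$ lies in $\cW_-$. Differentiation shows that it solves \eqref{ode}. So $M_-^{-1}M_+$ solves \eqref{ode} with $U=0$, as does $J$, and the two agree at $\sigma=-T$.
\end{proof}

\section{\bf The Riemann-Hilbert problem}

The RH problem at a point $\zeta=(x,t)$ is to find
\begin{equation}\label{RH}
M_\pm(\zeta,\cdot)\in\cW_\pm\quad\text{with}\quad M_+(\zeta,\lam)=M_-(\zeta,\lam)J(\zeta,\lam),\quad\lam\in\R .
\end{equation}
Thus $M_\pm$ is analytic for $\pm\im\lam>0$ and tends to $\id$ at infinity. Since $\det J=1$, Liouville's theorem shows that $\det M_\pm=1$ and that there is at most one solution. We begin with small jumps, to which the general case will be reduced locally.

\begin{proposition}\label{small}
Let $\|f\|<1/2$ and $\Delta=A(x-x_0)+B(t-t_0)$, and write $e^{\ii\lam\hat\Delta}(\id+\hat f)=\id+\hat f_\zeta$. For every $\zeta$ there are $\tilde M_\pm=\id+\hat k_\pm\in\cW_\pm$ with $\tilde M_+=\tilde M_-(\id+\hat f_\zeta)$. In every rectangle $D$ there is a solution $p\in\cX(D)$ of \eqref{eq}, holomorphic in $f$, such that $\tilde M_\pm$ satisfy \eqref{lax} on all horizontal and vertical segments. If also $f\in L^2$, then
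\begin{equation}\label{point}
p_{ij}(\zeta)=a_{ij}\big(f_{\zeta}(0)+\Lambda(\zeta)\big)_{ij}\ \text{ a.e.},\qquad \Lambda(\zeta)=(k_-*f_\zeta)(0),
\end{equation}
and $\Lambda$ is continuous.
\end{proposition}

\begin{proof}
For $g=k_+-k_-$ the jump relation reads $g=f_\zeta-(1_{y<0}\,g)*f_\zeta$. Its solution is
\[
g=\sum_{n\ge1}(-1)^{n-1}g_n,\qquad g_1=f_\zeta,\quad g_{n+1}=(1_{y<0}\,g_n)*f_\zeta .
\]
The series converges in $C(D;L^1)$, and $\|g\|<1$. Hence $\tilde M_\pm^{-1}\in\cW_\pm$.

Suppose first that $f\in C_c^\infty$. A derivative of $g_n$ of fixed order $m$ consists of at most $n^m$ terms, each with at most $m$ differentiated factors. So $g$ is smooth in $(\zeta,y)$, with derivatives integrable in $y$. Integration by parts gives, in the closed half-planes,
\[
\tilde M_\pm=\id+\ii g(\zeta,0)/\lam+O(\lam^{-2}),\qquad \pa_x\tilde M_\pm,\ \pa_t\tilde M_\pm=O(\lam^{-1}).
\]
The function $(\pa_x\tilde M_\pm-\ii\lam[A,\tilde M_\pm])\tilde M_\pm^{-1}$ has no jump, so by Liouville's theorem it equals $P:=[A,g(\zeta,0)]$. In the same way the $t$-equation holds with $Q=[B,g(\zeta,0)]$. Compatibility gives \eqref{eq}.

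Let $|f|$ be the matrix with entries $|f_{ij}|$. Dropping the cutoffs, we obtain
\[
|(g_n)_{ij}(\zeta,0)|\le(|f|^{*n})_{ij}\big(-a_{ij}(x-x_0)-b_{ij}(t-t_0)\big).
\]
The right side is a function of $x-c_{ij}t$, so $\|[A,g_n(\cdot,0)]\|_{\cX(D)}\le\|f\|^n$. The same bound holds for the $n$-linear map with $n$ different factors. Therefore $f\mapsto p$ extends holomorphically to the ball $\|f\|<1/2$ of $L^1$. Equation \eqref{eq} passes to the limit by \eqref{bil}. The integrated form of \eqref{lax} does too, because the traces converge in $L^1$.

Formula \eqref{point} holds for smooth $f$. It extends to $L^1\cap L^2$, with $\Lambda$ continuous, because $\|g_n\|_{L^2}\le\|f\|_{L^2}\|f\|^{n-1}$.
\end{proof}

\begin{theorem}\label{main}
Let $b_1<\dots<b_N$, let the data be integrable, and define $J$ by \eqref{J}. The problem \eqref{eq}, \eqref{data} has a solution in $\Om$ if and only if \eqref{RH} is solvable at every point of $\Om$. The solution is then unique, and for every $t\in[0,T]$
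\begin{equation}\label{rec}
p_{ij}(\cdot,t)=-\ii a_{ij}\lim_{\lam\to+\ii\infty}\lam\,(M_+)_{ij}(\cdot,t,\lam)\qquad\text{in }L^1(0,X).
\end{equation}
The data for which the solution exists form an open subset of $L^1$, on which $p\in\cX(\Om)$ is a holomorphic function of the data.
\end{theorem}

\begin{proof}
\emph{Localization.} Suppose that \eqref{RH} is solvable at $\zeta_0=(x_0,t_0)$. Let $K_\pm$ be obtained from $M_\pm(\zeta_0)$ by restricting the kernels to $|y|\le\delta$. For small $\delta$ these kernels have small norm, so $K_\pm^{-1}\in\cW_\pm$. With $Z_\pm=K_\pm^{-1}M_\pm(\zeta_0)$ we then have
\begin{equation}\label{loc}
Z_-J(\zeta_0)Z_+^{-1}=\id+\hat f,\qquad\|f\|<1/2,
\end{equation}
because the left side equals $K_-^{-1}K_+$. Apply Proposition \ref{small} to $f$, and let $D$ be a square centered at $\zeta_0$ on which $|\theta_{ij}-\theta_{ij}(\zeta_0)|\le\delta$ for all $i,j$. By \eqref{shift}, the functions
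\[
M_\pm=\tilde M_\pm\,e^{\ii\lam\hat\Delta}Z_\pm
\]
solve \eqref{RH} throughout $D$. They satisfy \eqref{lax} with the same $p\in\cX(D)$ as $\tilde M_\pm$. If the data are perturbed slightly while $Z_\pm$ are kept fixed, \eqref{loc} still holds and $f$ is holomorphic in the data. So the same square serves for all nearby data.

\emph{Sufficiency.} Suppose that \eqref{RH} is solvable on $\Om$, and cover $\Om$ by the interiors of finitely many such squares. The local solutions agree on overlaps, since $M_+$ is unique and determines $P$ through \eqref{lax}. A partition of unity shows that they define a solution $p\in\cX(\Om)$. On $\Gamma$ the function $M_+$ is that of Proposition \ref{onGamma}. Comparing \eqref{lax} with \eqref{ode} therefore gives \eqref{data}. The same cover gives a holomorphic family of solutions for all nearby data. Uniqueness is Proposition \ref{uniq}.

\emph{Necessity.} Let $p$ be a solution in $\Om$. The set $\mathcal S$ where \eqref{RH} is solvable is open and contains $\Gamma$. Let $t_1>0$ be the supremum of the $t'\le T$ with $[0,X]\times[0,t']\subset\mathcal S$. For $t'<t_1$ the preceding construction gives a solution in that rectangle, and it equals $p$ by uniqueness. So for each $x$, the functions $M_\pm(x,\cdot)$ solve the $t$-equation on $[0,t_1)$ with the potential $Q(x,\cdot)\in L^1(0,T)$. By Proposition \ref{transport} they converge in $\cW_\pm$ as $t\uparrow t_1$, and the limits solve \eqref{RH} at $(x,t_1)$. Since $\mathcal S$ is open, $t_1=T$ and $\Om\subset\mathcal S$.

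\emph{Reconstruction.} For $i<j$ and $\lam=\ii\kappa$, the $x$-equation gives
\[
(M_+)_{ij}(x)=e^{-\kappa a_{ij}x}(M_+)_{ij}(0)+\int_0^xe^{-\kappa a_{ij}(x-x')}(PM_+)_{ij}(x')\,dx' .
\]
As $\kappa\to\infty$ we have $M_+\to\id$ uniformly in $x$, because the kernels form a compact subset of $L^1$. Multiply by $\kappa a_{ij}=-\ii\lam a_{ij}$. The first term tends to $0$ in $L^1(0,X)$. The second is a convolution with an approximate identity and tends to $p_{ij}$. For $i>j$ we integrate from $X$ instead.
\end{proof}

\begin{theorem}\label{global}
Let $b_1<\dots<b_N$ and $\eps=\diag(\id_m,-\id_{N-m})$ with $1\le m\le N$. Suppose that the data belong to $L^1_{\rm loc}[0,\infty)$ and satisfy $P^*=-\eps P\eps$. Then for all $X,T$ the problem \eqref{RH} is solvable throughout $\Om$. Hence \eqref{eq}, \eqref{data} has a unique solution in the quarter plane $x,t\ge0$. It satisfies $P^*=-\eps P\eps$, is given by \eqref{rec}, and depends continuously on the data in each $\cX(\Om)$.
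\end{theorem}

\begin{proof}
We use the following theorem of Gohberg and Krein \cite{GK}: if $J\in\cW$ and $J+J^*$ is positive definite for all real $\lam$, then $J=M_-^{-1}M_+$ with $M_\pm,M_\pm^{-1}\in\cW_\pm$.

Write $W=W[U]$. Since $-U^*=\eps U\eps$ and $W[\eps U\eps]=\eps W\eps$, we have $J=e^{\ii\lam\hat\Theta}(\eps W^*\eps W)$ on $\R$. For $m=N$ this is positive definite, and \eqref{RH} is solvable.

Let $m<N$, and denote blocks by superscripts. Let $Y$ be the $N\times m$ solution of
\[
Y_\sigma=\big(\ii\lam(\Theta-\theta_m\id)_\sigma+U\big)Y,\qquad Y^1(X)=\id_m,\quad Y^2(X)=0 .
\]
The matrix $\eps(\Theta-\theta_m\id)_\sigma$ is nonnegative, and $U^*\eps+\eps U=0$. So for $\im\lam\ge0$,
\[
(Y^*\eps Y)_\sigma=-2\im\lam\;Y^*\eps(\Theta-\theta_m\id)_\sigma Y\le0 .
\]
Hence $(Y^1)^*Y^1-(Y^2)^*Y^2\ge\id_m$ at $\sigma=-T$. It follows that $R=Y^2(Y^1)^{-1}|_{\sigma=-T}$ is analytic and satisfies $R^*R<\id_m$ in the closed upper half-plane. By Proposition \ref{transport} with $\sigma_0=X$ and Wiener's lemma, $R$ is the Fourier transform of an $L^1$ kernel. This kernel is supported in $y\ge0$, because $R$ is bounded and analytic for $\im\lam>0$.

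As $\mu(X)$ is upper triangular and invertible, the first $m$ columns of $\mu$ span the same space as $Y$. Thus $\mu^{21}(-T)=R\,\mu^{11}(-T)$ for large $\im\lam$. Consequently the kernels of $W$ and
\[
V=\begin{pmatrix}W^{11}&0\\ RW^{11}&W^{22}\end{pmatrix}\in\cW_+
\]
agree on $[0,\ell]$. By \eqref{ell} and \eqref{shift}, $Z=e^{\ii\lam\hat\Theta}(V^{-1}W)$ lies in $\cW_+$ at every point of $\Om$, and $\det Z=1$. Now
\[
J=(\eps Z^*\eps)\,\big(e^{\ii\lam\hat\Theta}(\eps V^*\eps V)\big)\,Z ,
\]
and the Hermitian part of $\eps V^*\eps V$ is
\[
\diag\big((W^{11})^*(\id_m-R^*R)W^{11},\ (W^{22})^*W^{22}\big)>0 .
\]
So the middle factor can be factorized, and the outer factors are absorbed into $M_\pm$.

Theorem \ref{main} now applies in every rectangle, and the solutions are consistent by uniqueness. Finally, $-\eps P^*\eps$ is a solution with the same data, so it equals $P$.
\end{proof}

\begin{remark}
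For $N=3$ the only signature left out is $\pm\diag(1,-1,1)$, the explosive case \cite{KRB}. If the velocities are distinct, it has $x$-independent solutions proportional to $(t_0-t)^{-1}$, so global existence fails. Theorem \ref{main} still determines the rectangles in which the solution exists.
\end{remark}

\section{\bf Outgoing waves}

\subsection{Meromorphic dependence on the data}
We now allow any order of the $b_i$ and take the data \eqref{data} in $C_c^\infty(0,\infty)$. Let $\mathcal V$ be a finite-dimensional complex space of such data, and let $T>0$. For small $d\in\mathcal V$, Picard iteration along characteristics gives a bounded continuous solution for $x\ge0$, $0\le t\le T$, holomorphic in $d$. By Gronwall's inequality, bounded solutions are unique on any region that contains the backward characteristics of its points.

\begin{definition}
The half-line problem is \emph{meromorphic} if, for every such $\mathcal V$ and every point $\zeta$, the germ at $0$ of $d\mapsto p(\zeta;d)$ extends to a meromorphic function on $\mathcal V$.
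\end{definition}

The property holds whenever the solution can be written, for small $d$, as
\begin{equation}\label{form}
p(\zeta;d)=l_0(d)+l(d)\,\mathcal F(d)^{-1}u(d).
\end{equation}
Here $\mathcal F(d)$ is a Fredholm operator on a Banach space, $\mathcal F(0)$ is invertible, $u(d)$ is a vector and $l(d)$ is a bounded linear map. All four ingredients are entire on $\mathcal V$ and may depend on $\zeta$ in any way. Indeed, by the analytic Fredholm theorem \cite{ZKKP}, the inverse of such a family is locally a holomorphic operator function divided by a scalar holomorphic function that is not identically zero. Formula \eqref{form} is what results from an RH problem or a Marchenko equation whose jump or kernel is entire in the data.

\begin{proposition}\label{mero}
If all waves are incoming, the solution has the form \eqref{form}.
\end{proposition}

\begin{proof}
Choose $\Om$ containing $\zeta$ and write $J=e^{\ii\lam\hat\Theta}(\id+\hat f)$. Then $f\in L^1\cap L^2$ is entire in $d$ and vanishes at $d=0$. For small $d$, Proposition \ref{small} applies on all of $\Om$ with $\Delta=\Theta$. Both $p$ and $\Lambda$ are continuous, so by \eqref{point} the function $p_{ij}-a_{ij}\Lambda_{ij}$ is constant on each line $x-c_{ij}t={\rm const}$. If the line through $\zeta$ meets $\Gamma$ at $\zeta'$, then
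\[
p_{ij}(\zeta)=p_{ij}(\zeta')+a_{ij}\big(\Lambda_{ij}(\zeta)-\Lambda_{ij}(\zeta')\big).
\]
The first term is linear in $d$. Moreover $\Lambda(\zeta)=(k_-*f_\zeta)(0)$, where $k_-\in L^2(-\infty,0)$ solves
\[
k_-+1_{y<0}(k_-*f_\zeta)=-1_{y<0}f_\zeta .
\]
The left side is a Wiener-Hopf operator with symbol $J(\zeta)\in\cW$. It is Fredholm because $\det J$ has no real zeros \cite{GK}, and it is the identity at $d=0$. Take for $\mathcal F$ the direct sum of the operators at $\zeta$ and at the points $\zeta'$.
\end{proof}

\subsection{An explicit family of solutions}
In this subsection and the next, $N=3$ and the velocities are not all of one sign. The velocity $c_{13}$ is a proper convex combination of $c_{12}$ and $c_{23}$. Reversing the indices and the signs of $A$ and $B$ if necessary, we may assume
\[
c_{12}<c_{13}<c_{23},\qquad c_{12}<0<c_{23}.
\]
We shall let two pulses collide far from the boundary. The collision emits outgoing waves $p_{12},p_{21}$ which are rational in a parameter $z$. Their interaction with a further pulse at the boundary then produces branching in $z$.

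For a point $(x_0,t_0)$ to be chosen, put
\begin{gather*}
\xi=a_{13}\big(x-x_0-c_{13}(t-t_0)\big),\qquad \eta=-a_{23}\big(x-x_0-c_{23}(t-t_0)\big),\\
s=\xi+\eta=a_{12}\big(x-x_0-c_{12}(t-t_0)\big).
\end{gather*}
Then
\begin{equation}\label{time}
(c_{23}-c_{13})(t-t_0)=\xi/a_{13}+\eta/a_{23}.
\end{equation}
Let $\pa_1=\pa_\xi$, $\pa_2=-\pa_\eta$ and $\pa_3=\pa_\eta-\pa_\xi$. For $\{i,j,k\}=\{1,2,3\}$ we have $\pa_t+c_{ij}\pa_x=a_{kj}(c_{ij}-c_{kj})\pa_k$ and $a_{ij}(c_{ij}-c_{kj})=a_{ik}(c_{ik}-c_{kj})$. So the substitution $p_{ij}=-a_{ij}\beta_{ij}$ turns \eqref{eq} into
\begin{equation}\label{darb}
\pa_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}

Choose $F\in C_c^\infty(-3,3)$ with $F(y)=y$ on $[-2,2]$, and an even $G\in C_c^\infty(-1,1)$ with $\int G=1$. Then $E=F*G$ satisfies $E(s)=s$ for $|s|\le1$. Put
\[
H=\int_{-\infty}^\eta F(s-y)G(y)\,dy,\qquad\tau=1-zH,
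\]
so that $\pa_3H=F(\xi)G(\eta)$. Define
\begin{gather*}
\beta^0_{12}=\pa_1\pa_2H,\quad\beta^0_{13}=F'(\xi),\quad\beta^0_{32}=-G'(\eta),\quad\beta^0_{21}=\beta^0_{23}=\beta^0_{31}=0,\\
\phi=\big(\pa_1H,\,1,\,G(\eta)\big),\qquad\psi=\big(1,\,\pa_2H,\,F(\xi)\big).
\end{gather*}
Direct differentiation shows that $\beta^0$ solves \eqref{darb}, that $\pa_kH=\phi_k\psi_k$, and that
\[
\pa_k\phi_i=\beta^0_{ik}\phi_k\quad(k\ne i),\qquad\pa_k\psi_j=\psi_k\beta^0_{kj}\quad(k\ne j).
\]
By the product rule, for small $z\in\C$ the functions
\begin{equation}\label{beta}
\beta_{ij}=\beta^0_{ij}+z\phi_i\psi_j/\tau
\end{equation}
also solve \eqref{darb}.

By \eqref{time} we can fix $t_0$, independently of $x_0$, so that the parallelogram $|\xi|\le3$, $|\eta|\le1$ lies in $t>0$. The integral $H$ is taken along a line $s={\rm const}$ over earlier times, so $H=0$ near $t=0$. The initial values of \eqref{beta} are therefore
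\begin{equation}\label{init}
\begin{aligned}
\beta_{12}&=0,&\beta_{13}&=F'(\xi),&\beta_{32}&=-G'(\eta),\\
\beta_{21}&=z,&\beta_{31}&=zG(\eta),&\beta_{23}&=zF(\xi).
\end{aligned}
\end{equation}
Again by \eqref{time}, there is $K\ge3$, independent of $x_0$, such that $\eta>1$ whenever $t\ge0$ and $\xi<-K$. In this region $F(\xi)=G(\eta)=0$ and $H=E(s)$. The only nonzero entries there are
\begin{equation}\label{far}
\beta_{12}=-E''(s)-zE'(s)^2/\tau,\qquad\beta_{21}=z/\tau,\qquad\text{with }\tau=1-zE(s).
\end{equation}

The half-plane $x\ge0$ is given by $\eta\le\rho s+\eta_0$, where
\[
\rho=-\frac{a_{23}c_{23}}{a_{12}c_{12}}>0,\qquad1-\rho=\frac{a_{13}c_{13}}{a_{12}c_{12}},\qquad\eta_0=(\rho a_{12}+a_{23})x_0 .
\]
Thus $\rho<1$ if two velocities are negative, and $\rho>1$ if only one is. We work in the triangle
\[
\mathcal T=\{x\ge0,\ t\ge0,\ s\le1\},
\]
which contains the backward characteristics of its points. Fix $x_0$ so large that three conditions hold: $1-\eta_0<-K$; the side $x=0$ of $\mathcal T$ lies in $\xi<-K$; and at $t=0$ the functions $F(\xi)$ and $G(\eta)$ are supported in $x>0$.

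\subsection{The interaction at the boundary}

\begin{proposition}\label{branch}
There are data $d_1,d_2$ in $C_c^\infty(0,\infty)$ and a point $\zeta_*$ with $x,t>0$ such that the germ
\[
\omega\longmapsto p_{13}(\zeta_*;\,\omega d_1+\omega^2d_2)
\]
at $\omega=0$ has no meromorphic extension to $\C$. If two velocities are negative, the boundary parts of $d_1$ and $d_2$ can be taken to be zero.
\end{proposition}

\begin{proof}
We add a pair $(v,w)$, supported in $\xi<-K$, to $(\beta_{13},\beta_{23})$. Since $\beta_{31}=\beta_{32}=0$ there, the result is an exact solution of \eqref{darb} in $\mathcal T$ provided that
\begin{equation}\label{lin}
w_\xi=\beta_{21}v,\qquad v_\eta=-\beta_{12}w,
\end{equation}
with the coefficients \eqref{far}. Put
\[
s_1=\frac{\xi+\eta_0}{1-\rho},\qquad s_2=\frac{\eta-\eta_0}{\rho},\qquad\text{so that}\quad s=(1-\rho)s_1+\rho s_2 .
\]
On $x=0$ we have $s_1=s_2=s$. In $\mathcal T$ we have $s_2\le s$, and if $\rho>1$ also $s_1\le s_2$. For smooth scalar functions $f,g$ that vanish on $(-\infty,0]$, set
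\begin{equation}\label{vw}
\begin{aligned}
v&=\frac{f'(s_1)}{1-\rho}+z\,\frac{E'(s)f(s_1)+g(s_2)}{\tau},\\
w&=\frac{g'(s_2)}{\rho}+z\,\frac{f(s_1)+g(s_2)}{\tau}.
\end{aligned}
\end{equation}
Substitution shows that the terms containing $f$ solve \eqref{lin} for any $E$, and that the terms containing $g$ solve it where $E(s)=s$. The latter terms occur only for $0\le s_2\le s\le1$, so \eqref{lin} holds. They are supported in $\xi\le1-\eta_0<-K$ and vanish at $t=0$.

Let $\alpha=1/(1+\rho)$, and fix $h\in C_c^\infty(0,\alpha)$ with $h\ge0$ and $h\not\equiv0$.

\emph{Case $\rho<1$.} The incoming entries are $\beta_{23}$ and $\beta_{32}$. Take
\begin{equation}\label{g1}
f=h,\qquad g(y)=-\rho z(1-zy)^\rho\int_0^y\frac{h(u)\,du}{(1-zu)^{1+\rho}} .
\end{equation}
The terms with $f$ are again supported in $\xi\le1-\eta_0$. We have $g'/\rho+z(f+g)/(1-zy)=0$, so $w=0$ on $x=0$, and all boundary data vanish. At $t=0$ we have $E'(s)=0$ for $\xi<-K$, because $H=0$ there. So the initial values of $\beta_{13}$ and $\beta_{23}$ gain the terms $h'(s_1)/(1-\rho)$ and $zh(s_1)$. These are compactly supported in $x>0$, since $c_{13}<0$.

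\emph{Case $\rho>1$.} Now $\beta_{13}$ and $\beta_{31}$ are incoming as well. With $S(y)=\int_0^yh(u)(1-zu)^{-1}du$, take
\begin{equation}\label{g2}
f(y)=\rho(\rho-1)z^2\int_0^yS,\qquad g(y)=\rho z\int_0^y(h-\rho zS).
\end{equation}
The terms with $f$ occur only where $s_2\ge s_1\ge0$. So they too are supported in $\xi<-K$, and the initial values are unchanged. We have $f+g=\rho z(1-zy)S$, and hence $v=0$ and $w=zh(s)$ on $x=0$. The only nonzero boundary datum is $\beta_{23}=zh(s)$.

\emph{The data.} In a small corner $\mathcal T\cap\{s\le s(0,0)+\delta\}$, the only nonzero entry is $\beta_{21}=z$. We may therefore multiply $\beta_{21}$ by a smooth cutoff $\chi(s)$ that equals $1$ on $[s(0,0)+\delta,1]$ and vanishes near $s(0,0)$ and for $s\ge2$. The result still solves \eqref{darb} in $\mathcal T$, and now all its data lie in $C_c^\infty(0,\infty)$. By \eqref{init}, the data of $\beta_{12}$ vanish, those of $\beta_{13},\beta_{32}$ do not depend on $z$, and those of $\beta_{21},\beta_{23},\beta_{31}$ are proportional to $z$.

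Put $z=\omega^3$ and apply the symmetry $\beta_{ij}\mapsto e_i\beta_{ij}/e_j$ of \eqref{darb}, with $(e_1,e_2,e_3)=(\omega^2,1,\omega)$. The data take the form $\omega d_1+\omega^2d_2$. By uniqueness in $\mathcal T$, we have found the solution with these data for all small $\omega\neq0$.

\emph{The singularity.} Let $\zeta_*\in\mathcal T$ be the point with $s=1$ and $s_2=\alpha$. It has $x,t>0$, because $0<s_2<s$. There $s_1=\alpha/(1-\rho)$, which exceeds $\alpha$ if $\rho<1$ and is negative if $\rho>1$. In both cases $f$ vanishes near $s_1$, and so
\[
p_{13}(\zeta_*)=-a_{13}\,\frac{\omega z}{1-z}\,g(\alpha),\qquad z=\omega^3 .
\]
If this were meromorphic in $\omega\in\C$, then $g(\alpha)$ would be a meromorphic function of $\omega$ invariant under $\omega\mapsto e^{2\pi\ii/3}\omega$, hence meromorphic in $z\in\C$.

For $\rho<1$, the integral in \eqref{g1} with $y=\alpha$ is holomorphic in a disc of radius greater than $1/\alpha$, and it is positive at $z=1/\alpha$. So $g(\alpha)$ vanishes to the non-integer order $\rho$ as $z\uparrow1/\alpha$. For $\rho>1$, \eqref{g2} gives
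\[
g(\alpha)=\rho z\int_0^\alpha h(u)\,du-\rho^2z^2\int_0^\alpha\frac{(\alpha-u)h(u)}{1-zu}\,du .
\]
This is holomorphic in $\C\setminus[1/\alpha,\infty)$. By the Plemelj formula, its two boundary values differ at every $z=1/u$ with $h(u)>0$. In neither case is there a meromorphic extension.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{dich}
Let $N\ge3$.
\begin{itemize}
\item[(a)] The problem \eqref{eq}, \eqref{data} is meromorphic if and only if all the velocities $c_{ij}$ have the same sign.
\item[(b)] The problem with zero boundary data is meromorphic if and only if there are no indices $i<j<k$ for which exactly two of $c_{ij},c_{jk},c_{ik}$ are negative.
\end{itemize}
In the meromorphic cases the solution is obtained from an RH problem \eqref{RH} and has the form \eqref{form}. In the other cases no formula \eqref{form} can hold for all $\mathcal V$ and $\zeta$.
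\end{theorem}

\begin{proof}
A solution of the three-wave system formed by three of the indices, extended by zero, solves \eqref{eq}. If the velocities are not all of one sign, then two pairs of indices with a common index have velocities of opposite signs. So Proposition \ref{branch} proves that the conditions in (a) and (b) are necessary.

Assume the condition in (b). Extend small initial data by zero to $x<0$, and let $p$ solve the Cauchy problem on the line. If $p_{ij}$ is incoming, then each product $p_{ik}p_{kj}$ in \eqref{eq} has an incoming factor. Thus the incoming entries satisfy a homogeneous linear system with bounded coefficients. Their backward characteristics from $x\le0$ stay in $x\le0$, so by Gronwall's inequality these entries vanish there. Hence $p$, restricted to $x\ge0$, solves the half-line problem with zero boundary data.

Now take $c>\max|c_{ij}|$. The function $p(x-ct,t)$ solves \eqref{eq} with $B$ replaced by $B-cA$, that is, with the positive velocities $c_{ij}+c$. It vanishes for $x\le0$. So it solves a half-line problem with only incoming waves, to which Theorem \ref{main} and Proposition \ref{mero} apply. This proves (b).

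In (a), the case of positive velocities is Proposition \ref{mero}. If all velocities are negative, there are no boundary data and (b) applies.
\end{proof}

For the three-wave equation the result reads as follows. With no negative velocity or with three, the problem is meromorphic. With one, it is meromorphic for zero boundary data but not for general data. With two, it is not meromorphic even for zero boundary data.

\begin{remark}
The obstruction persists under every reduction $P^*=-\eps P\eps$ with $\eps=\diag(\pm1)$. Let $\iota$ be the antilinear involution $P\mapsto-\eps P^*\eps$ on the data. The space $\mathcal V+\iota\mathcal V$ is the complexification of its reduced elements, and a holomorphic germ is determined by its values on them. So a formula \eqref{form} with entire ingredients that held for small reduced data would hold for all small data in $\mathcal V+\iota\mathcal V$.

Theorem \ref{dich} concerns representations of the form \eqref{form}. It does not exclude nonlinear equations for the unknown boundary values, such as those of \cite{FL}, or formulas whose ingredients are themselves multivalued in the data.
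\end{remark}

\begin{thebibliography}{99}

\bibitem{ACK} D. C. Antonopoulou, A. Chatziafratis and S. Kamvissis, \emph{Near integrability and long time asymptotics for the focusing NLS non-homogeneous Robin problem}, arXiv:2612.50761.

\bibitem{AK} D. C. Antonopoulou and S. Kamvissis, \emph{Lax pairs: integrable, less integrable and nonintegrable systems}, arXiv:2603.09224.

\bibitem{ADP} R. Arthur, P. Dorey and R. Parini, \emph{Breaking integrability at the boundary: the sine-Gordon model with Robin boundary conditions}, J. Phys. A 49 (2016), 165205.

\bibitem{BC} R. Beals and R. R. Coifman, \emph{Scattering and inverse scattering for first order systems}, Comm. Pure Appl. Math. 37 (1984), 39--90.

\bibitem{BS} R. Bianchini and G. Staffilani, \emph{Revisitation of a Tartar's result on a semilinear hyperbolic system with null condition}, arXiv:2001.03688.

\bibitem{BJM} R. J. Buckingham, R. M. Jenkins and P. D. Miller, \emph{Semiclassical soliton ensembles for the three-wave resonant interaction equations}, arXiv:1609.05416.

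\bibitem{D} S. A. Denisov, \emph{Continuous analogs of polynomials orthogonal on the unit circle. Krein systems}, arXiv:0908.4049.

\bibitem{Dom} A. V. Domrin, \emph{Meromorphic extension of solutions of soliton equations}, Izv. Math. 74 (2010), 461--480.

\bibitem{F} A. S. Fokas, \emph{A unified transform method for solving linear and certain nonlinear PDEs}, Proc. Roy. Soc. London A 453 (1997), 1411--1443.

\bibitem{FL} A. S. Fokas and J. Lenells, \emph{The unified method: I. Non-linearizable problems on the half-line}, arXiv:1109.4935.

\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Systems of integral equations on a half line with kernels depending on the difference of arguments}, Amer. Math. Soc. Transl. (2) 14 (1960), 217--287.

\bibitem{K} D. J. Kaup, \emph{The lump solutions and the B\"acklund transformation for the three-dimensional three-wave resonant interaction}, J. Math. Phys. 22 (1981), 1176--1181.

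\bibitem{KRB} D. J. Kaup, A. Reiman and A. Bers, \emph{Space-time evolution of nonlinear three-wave interactions. I}, Rev. Mod. Phys. 51 (1979), 275--309.

\bibitem{L} J. Lenells, \emph{Initial-boundary value problems for integrable evolution equations with $3\times3$ Lax pairs}, arXiv:1108.2875.

\bibitem{MP} Ya. V. Mykytyuk and D. V. Puyda, \emph{On the accelerants of non-self-adjoint Dirac operators}, Methods Funct. Anal. Topology 20 (2014), 349--364.

\bibitem{PP} B. Pelloni and D. A. Pinotsis, \emph{Boundary value problems for the $N$-wave interaction equations}, Phys. Lett. A 373 (2009), 1940--1950.

\bibitem{R} J. Rauch, \emph{Hyperbolic Partial Differential Equations and Geometric Optics}, Amer. Math. Soc., 2012.

\bibitem{Sab} P. C. Sabatier, \emph{Elbow scattering and inverse scattering applications to LKdV and KdV}, J. Math. Phys. 41 (2000), 414--436.

\bibitem{S1} A. L. Sakhnovich, \emph{Weyl functions, inverse problem and special solutions for the system auxiliary to the nonlinear optics equation}, arXiv:0708.1112.

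\bibitem{S2} A. L. Sakhnovich, \emph{Initial value problems for integrable systems on a semi-strip}, SIGMA 12 (2016), 001.

\bibitem{XF} J. Xu and E. Fan, \emph{The unified method for the three-wave equation on the half-line}, arXiv:1304.4339.

\bibitem{YF} Y. Yang and E. Fan, \emph{On the asymptotic stability of $N$-soliton solutions of the three-wave resonant interaction equation}, arXiv:2101.03512.

\bibitem{ZKKP} M. G. Zaidenberg, S. G. Krein, P. A. Kuchment and A. A. Pankov, \emph{Banach bundles and linear operators}, Russian Math. Surveys 30:5 (1975), 115--175.

\bibitem{ZM} V. E. Zakharov and S. V. Manakov, \emph{The theory of resonance interaction of wave packets in nonlinear media}, Sov. Phys. JETP 42 (1975), 842--850.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, \emph{Integration of nonlinear equations of mathematical physics by the method of inverse scattering. II}, Funct. Anal. Appl. 13 (1979), 166--174.

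\bibitem{Z} X. Zhou, \emph{Direct and inverse scattering transforms with arbitrary spectral singularities}, Comm. Pure Appl. Math. 42 (1989), 895--938.

\end{thebibliography}

\end{document}
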